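\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\cc}{\hat\rho}
\newcommand{\Db}{\mathcal{D}_b}
\newcommand{\QED}{\hfill$\square$}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{\Large\bf Collective field description of the deformed\\ Calogero-Sutherland model: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The deformed Calogero-Sutherland (CS) model has a collective field description in the conformal field theory (CFT) of a chiral boson. By a theorem of Atai and Langmann, one cubic CFT operator acts on all products of two kinds of vertex operators as the deformed CS differential operator. We give a short and self-contained proof of the full theorem. On the states in question the boson current can be replaced by a rational function, and the theorem follows by reading off the residues of the first three powers of this function.
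\end{abstract}

\section{Introduction}

The Calogero-Sutherland (CS) model \cite{C,Su} describes particles on a circle with inverse square interactions. Its Hamiltonians for all particle numbers are encoded in a single operator of a free boson conformal field theory (CFT) \cite{AMOS,Iso,CL}. The {\em deformed CS model} of Chalykh, Feigin, Veselov \cite{CFV} and Sergeev \cite{Sergeev} has a second particle species, and Atai and Langmann \cite{AL} proved that the same CFT operator, $\cH^{\nu,3}$, encodes this model too. If $\Phi$ is a product of $N$ vertex operators of charge $\nu$ and $M$ vertex operators of charge $-1/\nu$, and $|Q\rangle$ is the vacuum of any charge sector, then
\begin{equation}
\label{intro}
[\cH^{\nu,3},\Phi]|Q\rangle=\Bigl(H_{N,M}+\frac1{12}(\nu^2-\nu^{-2})M\Bigr)\Phi|Q\rangle ,
\end{equation}
where $H_{N,M}$ is the deformed CS operator with coupling $\nu^2$. This identity and its analogues for charge and momentum form Theorem~3.1 in \cite{AL}, which is applied there to the fractional quantum Hall effect.

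Our purpose is to give a simpler proof of that theorem. The idea fits in one sentence: {\em on the state $\Phi|Q\rangle$ the boson current acts as a rational function $J$ with one simple pole for each particle, and both sides of \eqref{intro} can be read off from three Laurent coefficients of $J$ at each pole.}

We compare this with the earlier arguments. In \cite{AL}, $\cH^{\nu,3}$ is split into a cubic part and a non-local quadratic part. The commutator of the former with one vertex operator, and the anticommutator of the latter with $\Phi$, are taken from work of Carey and Langmann \cite{CL} and Langmann \cite{L}, where they are derived using regularized vertex operators. The potential then emerges when current insertions are moved through the remaining factors of $\Phi$. (Ref.~\cite{AL} also points to a complementary derivation, which we have not seen.) Berntson, Langmann and Lenells \cite{BLL} obtained an elliptic generalization by extending the construction in \cite{L}. A second route is to conjugate $H_{N,M}$ with its ground state and to express the result in power sums, as done in \cite{Stanley,AMOS} for $M=0$ and by Sergeev and Veselov \cite{SV} in general. To reach \eqref{intro} in that way one needs the ground state equation, the change of variables, and a matching of the zero modes. The proof below uses neither the operator identities of the first route nor the conjugation of the second. It treats the three identities of the theorem, both species and all $Q$ in one computation with commuting quantities, and the ground state equation is a by-product.

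The ingredients we use are known. That $\Phi|Q\rangle$ is a coherent state underlies the collective field method in \cite{AMOS}, and computing commutators as residues is standard in CFT; see e.g.\ \cite{Kac}. The function $J$ is an instance of the pole ansatz for the Benjamin-Ono equation of Chen, Lee and Pereira \cite{CLP}. The closest precursor we know is the work of Abanov and Wiegmann \cite{AW}; see also \cite{SAX}. They write the quantum Benjamin-Ono Hamiltonian as a contour integral and single out the charges $\nu$ and $-1/\nu$. By inserting a one-species pole ansatz in the equation of motion, they find Calogero particles whose momenta are the regular parts of the current at its poles; these correspond to our $u_j$ in \eqref{uj}. What we add is the observation that evaluating the Hamiltonian itself on the coherent state reduces \eqref{intro} to a single application of the residue theorem.

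Section~\ref{sec:dCS} introduces the differential operators. Section~\ref{sec:Main} has the CFT definitions, the theorem and the proof, and Section~\ref{sec:Con} records two by-products. A routine convergence check is done in Appendix~\ref{app:conv}. No result from the literature is needed in the proof.

\medskip
\noindent{\bf Notation:} Definitions are marked by ``$\equiv$''. We abbreviate $\partial/\partial x_j$ by $\partial_j$. Unless stated otherwise, $j$ and $k$ run from $1$ to $N+M$, and $\sum_{j\neq k}$ is a sum over ordered pairs.

\section{Deformed Calogero-Sutherland model}
\label{sec:dCS}

Let $N,M\geq 0$ be integers, $\vx=(x_1,\ldots,x_N)$, $\vy=(y_1,\ldots,y_M)$, and $g=\nu^2$ with real $\nu\neq0$. The deformed CS operator is
\begin{multline}
\label{HNM}
H_{N,M}(\vx,\vy;g)\equiv-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+g\sum_{k=1}^M\frac{\partial^2}{\partial y_k^2}
+\sum_{1\leq j<j'\leq N}\frac{g(g-1)}{2\sin^2\frac12(x_j-x_{j'})}\\
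+\sum_{1\leq k<k'\leq M}\frac{(g-1)/g}{2\sin^2\frac12(y_k-y_{k'})}
+\sum_{j=1}^N\sum_{k=1}^M\frac{1-g}{2\sin^2\frac12(x_j-y_k)} .
\end{multline}
To handle both species at once, we set $x_{N+k}\equiv y_k$ and give particle $j$ the charge $\nu_j\equiv\nu$ if $j\leq N$ and $\nu_j\equiv-1/\nu$ if $j>N$. Then \eqref{HNM} and the momentum operator $D_{N,M}$ read
\begin{equation}
\label{HD}
H_{N,M}=-\sum_j\frac{\nu}{\nu_j}\partial_j^2+(\nu^2-1)\sum_{j\neq k}\frac{\nu_j\nu_k}{4\sin^2\frac12(x_j-x_k)},\qquad
D_{N,M}\equiv-\ii\sum_j\partial_j .
\end{equation}
The two charges are the roots of $(\mu-\nu)(\nu\mu+1)=0$, and therefore
\begin{equation}
\label{quadratic}
\nu(\nu_j^2-1)=(\nu^2-1)\nu_j\quad\text{for all }j .
\end{equation}

\section{Main result}
\label{sec:Main}

We fix the setting, which is that of \cite{AL}, and then state and prove the theorem.

\subsection{Prerequisites}

The chiral boson is given by operators $\cc_n=\cc_{-n}^\dag$ $(n\in\Z)$, a unitary operator $R$ and a vacuum $|0\rangle$ with
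\begin{equation}
[\cc_n,\cc_m]=n\delta_{n+m,0},\qquad [\cc_n,R]=\delta_{n,0}R,\qquad \cc_n|0\rangle=0\quad(n\geq0).
\end{equation}
The states $|Q\rangle\equiv R^Q|0\rangle$, $Q\in\Z$, are orthonormal. We fix a charge unit $\nu_0>0$ and put $\cQ\equiv\nu_0\cc_0$.

Write $p_n\equiv\cc_{-n}$ for $n>0$, and let $\Db$ be the span of the states $P(p_1,p_2,\ldots)|Q\rangle$ with $P$ a polynomial. On such a state, $\cc_n$ acts as $n\,\partial/\partial p_n$ for $n>0$, and $\cQ$ acts as $\nu_0Q$. The monomials give an orthogonal basis of $\Db$. A quadratic form $A$ on $\Db$ is thus the same thing as a linear map from $\Db$ to formal series in this basis. An identity $A|Q\rangle=B|Q\rangle$ in the sense of forms says that both sides have the same inner product with every state in $\Db$, i.e., that two formal series have the same coefficients. Forms are multiplied by summing over intermediate basis states.

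For $\mu\in\nu_0\Z$, the vertex operator of charge $\mu$ is the form
\begin{equation}
\label{phi}
\phi_\mu(x)\equiv\exp\Bigl(\mu\sum_{n>0}\frac{\cc_{-n}}{n}\ee^{-\ii nx}\Bigr)\,
\ee^{-\ii\mu\cQ x/2}R^{\mu/\nu_0}\ee^{-\ii\mu\cQ x/2}
\exp\Bigl(-\mu\sum_{n>0}\frac{\cc_n}{n}\ee^{\ii nx}\Bigr).
\end{equation}

\subsection{The collective field identities}

Let $a_n\equiv\cc_n$ for $n\neq0$, $a_0\equiv\cQ$, and
\begin{equation}
\label{Wd}
W_d\equiv\frac1d\sum_{n_1+\cdots+n_d=0}\no{a_{n_1}\cdots a_{n_d}}\quad(d=1,2,3),\qquad
\cC\equiv\sum_{n>0}na_{-n}a_n ,
\end{equation}
where the colons place the factors with negative index on the left. The collective field operators are
\begin{equation}
\label{cH}
\cH^{\nu,1}\equiv\frac1\nu W_1,\qquad \cH^{\nu,2}\equiv W_2,\qquad
\cH^{\nu,3}\equiv\nu W_3-(\nu^2-1)\cC-\frac{\nu^3}{12}W_1 .
\end{equation}
The expressions in \cite{AL} are recovered by separating the terms containing $a_0$, which are $\frac12\cQ^2$ in $W_2$ and $2\cQ\sum_{n>0}\cc_{-n}\cc_n+\frac13\cQ^3$ in $W_3$. If $p_n$ is given degree $n$, these operators preserve the finite-dimensional subspaces of fixed charge and degree, so they act on formal series term by term.

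Assume that $\nu$ and $1/\nu$ both lie in $\nu_0\Z$. For $\nu^2=r/s$ with positive integers $r,s$, this holds with $\nu_0=1/\sqrt{rs}$. Let
\begin{equation}
\label{Phi}
\Phi\equiv\Phi^{N,M}_\nu(\vx,\vy)\equiv\phi_\nu(x_1)\cdots\phi_\nu(x_N)\,\phi_{-1/\nu}(y_1)\cdots\phi_{-1/\nu}(y_M)
\end{equation}
with complex positions in the region
\begin{equation}
\label{region}
0>\Im(x_1)>\cdots>\Im(x_N)>\Im(y_1)>\cdots>\Im(y_M).
\end{equation}
The sums defining this product converge absolutely; see Appendix~\ref{app:conv}.

\begin{theorem}[Atai and Langmann \cite{AL}]
\label{Thm}
For all $N,M\geq0$ and $Q\in\Z$ one has, in the sense of quadratic forms on $\Db$,
\begin{subequations}
\begin{align}
[\cH^{\nu,1},\Phi]|Q\rangle&=(N-M\nu^{-2})\,\Phi|Q\rangle,\label{rel1}\\
[\cH^{\nu,2},\Phi]|Q\rangle&=-D_{N,M}(\vx,\vy)\,\Phi|Q\rangle,\label{rel2}\\
[\cH^{\nu,3},\Phi]|Q\rangle&=\Bigl(H_{N,M}(\vx,\vy;\nu^2)+\frac1{12}(\nu^2-\nu^{-2})M\Bigr)\Phi|Q\rangle.\label{rel3}
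\end{align}
\end{subequations}
\end{theorem}

All coefficients of these series are analytic in the positions (see \eqref{F}), so the identities persist under analytic continuation from the region \eqref{region}.

\subsection{Proof of Theorem~\ref{Thm}}
\label{subsec:Proof}

Put $q\equiv\nu_0Q$ and $\xi_j\equiv\ee^{-\ii x_j}$. Then $\ii\partial_j=\xi_j\,\partial/\partial\xi_j$ and $1>|\xi_1|>\cdots>|\xi_{N+M}|>0$. Powers are defined by $\xi_j^\alpha\equiv\ee^{-\ii\alpha x_j}$ and, for $j<k$, by $(\xi_j-\xi_k)^\alpha\equiv\xi_j^\alpha(1-\xi_k/\xi_j)^\alpha$ with the principal branch.

\medskip
\noindent{\bf The state and its derivatives.}
By Taylor's formula, the last factor in \eqref{phi} shifts the variables $p_n$. Thus, with $\xi=\ee^{-\ii x}$,
\begin{equation}
\label{action}
\phi_\mu(x)\,P(\{p_n\})|Q\rangle=\xi^{\mu(q+\mu/2)}\exp\Bigl(\mu\sum_{n>0}\frac{p_n\xi^n}{n}\Bigr)P(\{p_n-\mu\xi^{-n}\})\,|Q+\mu/\nu_0\rangle .
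\end{equation}
Apply the factors of $\Phi$ to $|Q\rangle$ from right to left. Factor $j$ meets a state with $\cQ=q+\sum_{k>j}\nu_k$. Its shift multiplies the exponential created by factor $k>j$ by $\exp\bigl(-\nu_j\nu_k\sum_{n>0}(\xi_k/\xi_j)^n/n\bigr)=(1-\xi_k/\xi_j)^{\nu_j\nu_k}$. This gives the usual formula $\Phi|Q\rangle=F|Q'\rangle$, where $\nu_0Q'=q+\sum_j\nu_j$ and
\begin{equation}
\label{F}
F\equiv\prod_{j<k}(\xi_j-\xi_k)^{\nu_j\nu_k}\prod_j\xi_j^{\nu_j(q+\nu_j/2)}\exp\Bigl(\nu_j\sum_{n>0}\frac{p_n\xi_j^n}{n}\Bigr).
\end{equation}
Differentiating once and twice,
\begin{equation}
\label{dF}
\ii\partial_jF=\nu_ju_jF,\qquad -\partial_j^2F=\nu_j(\nu_ju_j^2+v_j)F,
\end{equation}
with
\begin{align}
u_j&\equiv q+\frac{\nu_j}2+\sum_{n>0}p_n\xi_j^n+\sum_{k:\,k\neq j}\frac{\nu_k\xi_j}{\xi_j-\xi_k},\label{uj}\\
v_j&\equiv\xi_j\frac{\partial u_j}{\partial\xi_j}=\sum_{n>0}np_n\xi_j^n+\sum_{k:\,k\neq j}\frac{\nu_k}{4\sin^2\frac12(x_j-x_k)}\label{vj}
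\end{align}
(we used $(\xi_j-\xi_k)^2=-4\xi_j\xi_k\sin^2\frac12(x_j-x_k)$).

\medskip
\noindent{\bf The commutators as residues.}
By \eqref{F}, each $a_n$ acts on $\Phi|Q\rangle$ as multiplication by $b_n$, where
\begin{equation}
\label{bn}
b_{-n}\equiv p_n,\qquad b_0\equiv q+\sum_j\nu_j,\qquad b_n\equiv\sum_j\nu_j\xi_j^n\qquad(n>0).
\end{equation}
In \eqref{Wd} the factors with $n\geq0$ act first, and for these $b_n$ is a number. We may therefore replace every $a_n$ by $b_n$. Since $W_d|Q\rangle=(q^d/d)|Q\rangle$ and $\cC|Q\rangle=0$, we get
\begin{equation}
\label{comm}
[W_d,\Phi]|Q\rangle=w_d\,\Phi|Q\rangle,\qquad [\cC,\Phi]|Q\rangle=\sum_{n>0}np_nb_n\,\Phi|Q\rangle,
\end{equation}
with
\begin{equation}
\label{wd}
w_d\equiv\frac1d\Bigl(\,\sum_{n_1+\cdots+n_d=0}b_{n_1}\cdots b_{n_d}-q^d\Bigr).
\end{equation}

Each monomial of the formal series $w_d$ involves only finitely many $p_n$. To compute $w_d$ we may thus take the $p_n$ to be complex numbers, all but finitely many of them zero. Summing geometric series, we find that on the unit circle
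\begin{equation}
\label{J}
J(\xi)\equiv\sum_{n\in\Z}b_n\xi^{-n}=q+\sum_{n>0}p_n\xi^n+\sum_j\frac{\nu_j\xi}{\xi-\xi_j}.
\end{equation}
This extends to a rational function, and the sum in \eqref{wd} equals $\oint_{|\xi|=1}J(\xi)^d\,{\rm d}\xi/(2\pi\ii\xi)$. The residue at $\xi=0$ contributes $J(0)^d=q^d$, which cancels the last term in \eqref{wd}. Near $\xi_j$ we put $\xi=\xi_j\ee^t$, so that ${\rm d}\xi/\xi={\rm d}t$ and
\begin{equation}
w_d=\frac1d\sum_j\mathop{\rm Res}_{t=0}J(\xi_j\ee^t)^d .
\end{equation}
Using $1/(1-\ee^{-t})=1/t+1/2+t/12+O(t^2)$ and comparing \eqref{J} with \eqref{uj}--\eqref{vj}, we have
\begin{equation}
\label{Laurent}
J(\xi_j\ee^t)=\frac{\nu_j}{t}+u_j+\Bigl(v_j+\frac{\nu_j}{12}\Bigr)t+O(t^2).
\end{equation}
Hence
\begin{equation}
\label{w123}
w_1=\sum_j\nu_j,\qquad w_2=\sum_j\nu_ju_j,\qquad w_3=\sum_j\Bigl(\nu_ju_j^2+\nu_j^2v_j+\frac{\nu_j^3}{12}\Bigr).
\end{equation}

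\medskip
\noindent{\bf Comparison.}
Since $w_1/\nu=N-M\nu^{-2}$, and $w_2F=\ii\sum_j\partial_jF$ by \eqref{dF}, we obtain \eqref{rel1} and \eqref{rel2}. By \eqref{cH}, \eqref{comm} and \eqref{w123}, the left-hand side of \eqref{rel3} is $\Phi|Q\rangle$ multiplied by
\begin{equation}
\label{final}
\nu\sum_j(\nu_ju_j^2+v_j)+\Bigl[\sum_j\nu(\nu_j^2-1)v_j-(\nu^2-1)\sum_{n>0}np_nb_n\Bigr]+\frac{\nu}{12}\sum_j\nu_j(\nu_j^2-\nu^2).
\end{equation}
By \eqref{dF}, the first term acts on $\Phi|Q\rangle$ as $-\sum_j(\nu/\nu_j)\partial_j^2$. By \eqref{quadratic}, \eqref{vj} and \eqref{bn}, the square bracket equals
\begin{equation}
(\nu^2-1)\Bigl(\sum_j\nu_jv_j-\sum_{n>0}np_nb_n\Bigr)=(\nu^2-1)\sum_{j\neq k}\frac{\nu_j\nu_k}{4\sin^2\frac12(x_j-x_k)} .
\end{equation}
Together these give $H_{N,M}$ in \eqref{HD}. In the last term of \eqref{final}, each $j\leq N$ contributes $0$ and each $j>N$ contributes $(\nu^2-\nu^{-2})/12$. This proves \eqref{rel3}.\QED

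\section{Concluding remarks}
\label{sec:Con}

The derivation of \eqref{final} does not use the values of the charges. For arbitrary non-zero $\nu_j\in\nu_0\Z$, the square bracket there equals
\begin{equation}
\label{general}
\sum_{j<k}\frac{\nu(\nu_j+\nu_k)(\nu_j\nu_k-1)}{4\sin^2\frac12(x_j-x_k)}
+\sum_{n>0}np_n\sum_j(\nu_j-\nu)(\nu\nu_j+1)\,\xi_j^n .
\end{equation}
The $\xi_j$ are distinct and non-zero, so by Vandermonde's determinant the creation operators $p_n$ drop out if and only if every $\nu_j$ is $\nu$ or $-1/\nu$. This explains why exactly two species occur.

Setting all $p_n$ to zero gives the ground state equation. The residue computation is valid for any real $q$. For $q=-\sigma/2$ with $\sigma\equiv\sum_j\nu_j$, the function $F$ becomes a constant multiple of $\prod_{j<k}\bigl(\sin\frac12(x_j-x_k)\bigr)^{\nu_j\nu_k}$, and \eqref{wd} gives $w_3=\sigma^3/12$. By \eqref{dF} and \eqref{w123}, this product is an eigenfunction of $-\sum_j(\nu/\nu_j)\partial_j^2$ plus the first sum in \eqref{general}, with eigenvalue $\nu(\sigma^3-\sum_j\nu_j^3)/12$. This is an identity of Sen \cite{Sen} (see also \cite{Lsource}), and it contains the ground state equation of the deformed CS model.

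We have treated only the trigonometric model. Whether the elliptic result in \cite{BLL} has an equally short proof is a question we leave open.

\appendix

\section{Convergence of the vertex operator product}
\label{app:conv}

In \eqref{action}, replace the numbers $\xi^{\mu(q+\mu/2)}$, $\mu\xi^n$ and $-\mu\xi^{-n}$ by their absolute values. When expanded in monomials, the resulting map has non-negative terms which dominate those of $\phi_\mu(x)$ one by one. Series of non-negative terms can be rearranged freely, so the product of these majorants can be computed exactly as \eqref{F} was. Applied to $P|Q\rangle$ with $P$ a monomial, it gives a finite positive constant times
\begin{equation}
\prod_{j<k}\bigl(1-|\xi_k/\xi_j|\bigr)^{-|\nu_j\nu_k|}
\exp\Bigl(\sum_j\sum_{n>0}\frac{|\nu_j\xi_j^n|}{n}\,p_n\Bigr)
P\Bigl(\Bigl\{p_n+\sum_j|\nu_j\xi_j^{-n}|\Bigr\}\Bigr)|Q'\rangle .
\end{equation}
Every coefficient of this series is finite, because $|\xi_k|<|\xi_j|$ for $j<k$. Hence all sums over intermediate states in \eqref{Phi} converge absolutely. This shows that $\Phi$ is a well-defined quadratic form on $\Db$, and it justifies the rearrangements leading to \eqref{F}.

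\end{document}
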